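\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\overset{\mathcal D}{=}}
\newcommand{\notion}[1]{\textbf{\textit{#1}}}

\begin{document}
\title{Reverse Aldous--Broder Algorithms for Arbitrary Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Lyons, and Tang proved that the last-exit edges of a reversible random walk, stopped at the cover time, form a weighted uniform spanning tree. We extend their algorithm to every finite irreducible Markov chain. The extension adds a Metropolis correction when the walk erases a loop, and it coincides with their algorithm for reversible chains. We show that a correction is needed for every nonreversible chain whose graph is not a cycle. We then determine all rules for exchanging edges along the walk that give the right tree for all chains: they are the rules satisfying a detailed balance equation. Finally, we show that any online algorithm that is correct at the cover time for all chains must agree in law with the Aldous--Broder algorithm at every fixed time.
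\end{abstract}

\section{Introduction}

Let $V$ be a finite set with at least two elements, and let $w\colon V\times V\to[0,\infty)$ have strongly connected support. We call $(V,w)$ a \notion{weighted digraph}, and a \notion{network} if $w$ is symmetric. Its random walk $(X_n)_{n\ge0}$ has transition probabilities $p(a,b):=w(a,b)/w(a)$, where $w(a):=\sum_b w(a,b)$. Every finite irreducible Markov chain arises in this way, and the reversible ones arise from networks. Let $\pi$ be the stationary distribution and put $c(a,b):=\pi(a)p(a,b)$.

Our trees are undirected. For a matrix $q$ and a tree $t$ containing $x$, let $q_x^+(t)$ be the product of $q(a,b)$ over the edges of $t$ oriented away from $x$, and let $q_x^-(t)$ be the product over the edges oriented toward $x$. Let $\UST_x^\pm$ be the probability measure on spanning trees proportional to $c_x^\pm$. On a network, both measures are the weighted uniform spanning tree.

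Start the walk at $x$ and let $\tau$ be its cover time. Let $F_n$ be the tree of edges by which $(X_0,\dots,X_n)$ first enters the vertices other than $X_0$. Let $L_n$ be the tree of edges by which it last exits the vertices other than $X_n$. We shall use the known fact that, on every weighted digraph,
\begin{equation}\label{eq:AB}
F_\tau \text{ has the law } \UST_x^+ .
\end{equation}
For networks this is the theorem of Aldous \cite{Aldous} and Broder \cite{Broder}. The general case is due to Hu, Lyons, and Tang \cite[Section 3.1]{HLT}; other proofs were given by Fredes and Marckert \cite{FM} and recently by Zheng \cite{Zheng}. The main theorem of \cite{HLT}, which settled a question of Hayes and Moore, is that \emph{on a network} $L_\tau$ has this law too. Unlike \eqref{eq:AB}, that theorem does not seem to have been extended beyond reversible chains. Here we extend it to all chains.

Both $F_n$ and $L_n$ can be built one step at a time. Suppose that the current tree is $t$ and that the walk moves from $u$ to $v$. If $v$ is new, attach it to $u$. If $v=u$ or the edge $uv$ is in $t$, do nothing. Otherwise $t+uv$ has a unique cycle, and we call $(t,u,v)$ a \notion{closing step}. Let $z$ be the neighbor of $v$ on the path from $v$ to $u$ in $t$. We may \notion{keep} $t$, or we may \notion{swap} it for
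\[
t':=t+uv-vz .
\]
Always keeping produces $F_n$. Always swapping produces $L_n$, since $vz$ is the last-exit edge of $v$ before the step.

\begin{theorem}\label{thm:main}
Start the random walk on a weighted digraph at $x$, and build trees $T_n$ by treating each closing step $(t,u,v)$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is not on the path from $x$ to $u$ in $t$, swap.
\item If it is, let $C$ be the directed cycle that follows $t$ from $v$ to $u$ and then steps to $v$, and let $\overline C$ be its reversal. Swap with probability $\min\{1,p(\overline C)/p(C)\}$ and keep otherwise. Here $p(C)$ is the product of the transition probabilities along $C$.
\end{enumerate}
Then $T_\tau$ has the law $\UST_x^+$.
\end{theorem}

\begin{remark}\label{rem:main}
On a network $p(\overline C)=p(C)$, so $T_n=L_n$ and we recover the theorem of \cite{HLT}. In general, the path from $x$ to $X_n$ in $T_n$ is the loop-erasure of the walk, so the correction acts only when a loop is erased. It requires no knowledge of $\pi$. The theorem also holds if one always keeps in case (b). That variant does not use the weights at all: on each step from $u$ to $v$, make $u$ the parent of $v$ unless $v$ is on the path from $x$ to $u$.
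\end{remark}

The correction cannot be omitted, whichever of the two tree measures one hopes for. Let $G$ be the simple graph in which distinct $a,b$ are adjacent when $w(a,b)+w(b,a)>0$.

\begin{theorem}\label{thm:plain}
Consider the random walk on a weighted digraph.
\begin{enumerate}[label=(\roman*)]
\item For any given start $x$, the tree $L_\tau$ has the law $\UST_x^-$ iff the walk is reversible.
\item The tree $L_\tau$ has the law $\UST_x^+$ for every start $x$ iff the walk is reversible or $G$ is a cycle.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is one case of a complete classification. An \notion{exchange rule} assigns to each closing step $(t,u,v)$ a probability distribution for the edge of the cycle to be deleted from $t+uv$. This distribution may depend on $x$, on $(t,u,v)$, and on all weights between vertices of $t$. The rule is \notion{local} if the only weights it uses are those of the edges of $t+uv$, in both directions. It is \notion{exact} on $(V,w)$ if its tree $T_\tau$ has the law $\UST_x^+$ for every $x$.

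The map $(t,u,v)\mapsto(t',z,v)$ is an involution on closing steps; we call the two steps \notion{partners}. Write $\alpha(t,u,v)$ for the probability that the rule swaps. We let the walk and the rule continue past the cover time, and call a closing step \notion{attainable} if $\P_x[F_n=t,\,X_n=u,\,X_{n+1}=v]>0$ for some $n$. A rule is \notion{balanced} on $(V,w)$ if, for every $x$ and at every attainable closing step, it either keeps or swaps, and
\begin{equation}\label{eq:balance}
w_x^+(t)\,w(u,v)\,\alpha(t,u,v)=w_x^+(t')\,w(z,v)\,\alpha(t',z,v).
\end{equation}
On a network, this equation says that partners have the same swap probability.

\begin{theorem}\label{thm:rules}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item An exchange rule is exact on all weighted digraphs iff it is balanced on all weighted digraphs.
\item A local exchange rule is exact on all networks iff it is balanced on all networks.
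\end{enumerate}
\end{theorem}

For example, on a network one may use the last-exit update on entering the vertices of an arbitrary set and the first-entrance update on entering the others. On the other hand, it is not exact to delete a uniformly random edge of the cycle, nor to delete an edge with probability proportional to its resistance.

In \cite{HLT} it is also shown that $L_n$ and $F_n$ have the same law for each fixed $n$ on a network. Our last theorem says that such an identity is forced on any algorithm that works for all chains. An \notion{online algorithm} maintains a tree $T_n$ on $\{X_0,\dots,X_n\}$. When the walk steps to a new vertex, the algorithm attaches it by the edge just crossed. After any other step, it may replace its tree by an arbitrary tree on the same vertices. In doing so it may use independent randomness, the whole history, and the weights between visited vertices, but no other information about $(V,w)$. Exactness is defined as before. Let $\ell_n(a):=\#\{0\le k\le n: X_k=a\}$.

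\begin{theorem}\label{thm:online}
An online algorithm is exact on all weighted digraphs iff
\begin{equation}\label{eq:same}
(T_n,X_n,\ell_n)\eqd(F_n,X_n,\ell_n)
\end{equation}
for every weighted digraph, every start, and every $n\ge0$.
\end{theorem}

The choice of $\UST_x^+$ as the target is not an accident. No online algorithm produces $\UST_x^-$ on a directed triangle, because the last vertex visited is not a leaf of the required tree. The algorithms of Propp and Wilson \cite{PW}, which do sample $\UST_x^-$, are of a different kind.

The proofs go as follows. The probability of a given value of $(F_n,X_n,\ell_n)$ is the weight of the tree times a factor that sees the tree only through its degrees. This factor is the same for a closing step and its partner, so balanced swaps cancel in pairs and \eqref{eq:same} follows by induction on $n$. For the converses, we add one vertex to the digraph and use the law at the new cover time to read off the law at earlier times. Theorem \ref{thm:plain} comes from comparing the walk with its time reversal on a tree that follows the stationary current.

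The factorization just mentioned, Lemma \ref{lem:main}, is a summed form of the BEST theorem, which also underlies the bijection of \cite{HLT}. Closely related formulas appear in Huang, Kious, Sidoravicius, and Tarr\`es \cite{HKST}, and the dependence on degrees alone is visible in the truncated heaps of \cite{FM}. The swap is the move of the classical Markov chain on rooted trees \cite{Aldous,AT,Broder}, and the probability in (b) is the Metropolis--Hastings choice \cite{Hastings}.

\section{Proof of the Main Theorem}

For a path $\gamma=(\gamma_0,\dots,\gamma_n)$, let $F(\gamma)$ be its first-entrance tree, let $\ell(\gamma)$ be its vector of visit counts, and put $q(\gamma):=\prod_{k<n}q(\gamma_k,\gamma_{k+1})$. Any sequence of vertices counts as a path, possibly of weight zero. Write $\delta_a$ for the indicator of $\{a\}$. For a tree $t$ with vertex set $S$ and $x,y\in S$, set
\[
d_{t,y}:=\deg_t-\one_S+\delta_x+\delta_y .
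\]
Thus $d_{t,y}-\delta_y$ counts the children of each vertex when $t$ is rooted at $x$. Since $t+uv=t'+zv$, partners satisfy
\begin{equation}\label{eq:degrees}
d_{t,u}=d_{t',z}.
\end{equation}
For a vector $\ell$ of nonnegative integers with support $S$, define
\[
g_q(\ell,d):=\text{the coefficient of }\prod_{a\in S}\zeta_a^{\ell(a)-d(a)}\text{ in }\prod_{b\in S}\Bigl(\sum_{a\in S}\zeta_a\,q(a,b)\Bigr)^{\ell(b)-1}.
\]
This is a polynomial with nonnegative coefficients in the entries of $q$.

We state the main lemma and derive Theorem \ref{thm:main} from it in Section \ref{sec:cons}. The lemma is proved in Section \ref{sec:lemma}.

\subsection{The Main Lemma and its Consequences}\label{sec:cons}

\begin{lemma}\label{lem:main}
Let $t$ be a tree with vertex set $S$, let $x,y\in S$, and let $\ell$ have support $S$. As polynomials in the entries of $q$,
\begin{equation}\label{eq:main}
\sum_\gamma q(\gamma)=q_x^+(t)\,g_q(\ell,d_{t,y}),
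\end{equation}
where the sum is over the paths from $x$ to $y$ with $F(\gamma)=t$ and $\ell(\gamma)=\ell$.
\end{lemma}

Write $\mu(t,y,\ell):=\P_x[F_n=t,\,X_n=y,\,\ell_n=\ell]$, where $n+1=\sum_a\ell(a)$, and put $w^\ell:=\prod_a w(a)^{\ell(a)}$. The lemma gives
\begin{equation}\label{eq:flow}
\mu(t,u,\ell)\,p(u,v)=w_x^+(t)\,w(u,v)\,g_w(\ell,d_{t,u})\big/w^\ell .
\end{equation}
Given an exchange rule, let $D(t,u,v)$ be the left side of \eqref{eq:balance} minus the right side. Set $D(t,u,v):=0$ if $(t,u,v)$ is not a closing step.

\begin{corollary}\label{cor:step}
Suppose that a rule keeps or swaps at every attainable closing step and that \eqref{eq:same} holds at time $n$. Let $t$ have vertex set $S$, let $x,v\in S$, and let $\ell$ have support $S$ and sum $n+1$. Then
\begin{equation}\label{eq:step}
\P_x[T_{n+1}=t,\,X_{n+1}=v,\,\ell_{n+1}=\ell+\delta_v]
=\mu(t,v,\ell+\delta_v)-\frac1{w^\ell}\sum_{u\in S}g_w(\ell,d_{t,u})\,D(t,u,v).
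\end{equation}
\end{corollary}

\begin{proof}
If the rule always kept at this step, the probability would be $\mu(t,v,\ell+\delta_v)$. Swapping removes the mass $\mu(t,u,\ell)p(u,v)\alpha(t,u,v)$ for each closing step $(t,u,v)$. The steps into $v$ whose swap produces $t$ are exactly the partners of these steps, and each adds the mass $\mu(t',z,\ell)p(z,v)\alpha(t',z,v)$. Now apply \eqref{eq:flow} and \eqref{eq:degrees}.
\end{proof}

\begin{corollary}\label{cor:balanced}
A rule that is balanced on $(V,w)$ satisfies \eqref{eq:same} there for all $n$, and is exact on $(V,w)$.
\end{corollary}

\begin{proof}
Use induction on $n$; the case $n=0$ is trivial. Steps to new vertices change $T_n$ and $F_n$ in the same way, so it suffices to show that each summand in \eqref{eq:step} vanishes. If $(t,u,v)$ or its partner is attainable, then $D(t,u,v)=0$. If neither is, then both masses in the preceding proof are zero.

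The event $\{\tau=n\}$ occurs iff $\ell_n$ has support $V$ and $\ell_n(X_n)=1$. Hence \eqref{eq:same} for all $n$ gives $T_\tau\eqd F_\tau$, and exactness follows from \eqref{eq:AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check \eqref{eq:balance}, rooting all trees at $x$. In case (a), the vertex $z$ is the parent of $v$ in $t$, and $t'$ is obtained by making $u$ the parent of $v$ instead. The partner is again in case (a), and $w_x^+(t)w(u,v)=w_x^+(t')w(z,v)$. Both swap probabilities are $1$.

In case (b), the partner is in case (b) with cycle $\overline C$. The edges off the cycle are oriented alike in $t$ and $t'$. If $W$ is the product of their weights, then
\[
w_x^+(t)w(u,v)=W\,w(C),\qquad w_x^+(t')w(z,v)=W\,w(\overline C).
\]
The ratio of $p(\overline C)$ to $p(C)$ equals that of $w(\overline C)$ to $w(C)$. So both sides of \eqref{eq:balance} equal $W\min\{w(C),w(\overline C)\}$, however $\alpha$ is defined on cycles of weight zero. For the variant in Remark \ref{rem:main}, both sides are $0$. Corollary \ref{cor:balanced} completes the proof.
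\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:lemma}

\begin{proof}
Denote the left side of \eqref{eq:main} by $\Sigma(t,y,\ell)$ and use induction on $\sum_a\ell(a)$. If this sum is $1$, both sides are $1$. Assume that it is at least $2$.

Suppose that $\ell(y)\ge2$. The last step of $\gamma$ then leads to a vertex visited before, so
\[
\Sigma(t,y,\ell)=\sum_{u\in S}\Sigma(t,u,\ell-\delta_y)\,q(u,y).
\]
Expanding one factor $\sum_u\zeta_uq(u,y)$ in the definition of $g_q$ gives the same recursion:
\[
g_q(\ell,d_{t,y})=\sum_{u\in S}g_q(\ell-\delta_y,d_{t,u})\,q(u,y).
\]

Suppose that $\ell(y)=1$, so that $|S|\ge2$. If $y$ has a child in $t$, as it does when $y=x$, then no path contributes. The required exponent of $\zeta_y$ is negative, so the right side vanishes too. Otherwise $y$ is a leaf with a parent $u$, and $\Sigma(t,y,\ell)=\Sigma(t-y,u,\ell-\delta_y)\,q(u,y)$. In $g_q(\ell,d_{t,y})$, the factor with $b=y$ is $1$ and the required exponent of $\zeta_y$ is $0$. Setting $\zeta_y=0$ shows that $g_q(\ell,d_{t,y})=g_q(\ell-\delta_y,d_{t-y,u})$. Since $q_x^+(t)=q_x^+(t-y)\,q(u,y)$, the induction is complete.
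\end{proof}

\section{Proofs of the Converses}

The ``if'' parts of Theorems \ref{thm:rules} and \ref{thm:online} follow from Corollary \ref{cor:balanced} and the last paragraph of its proof. We now prove the ``only if'' parts.

\subsection{Online Algorithms}

\begin{proof}[Proof of Theorem \ref{thm:online}]
Fix a finite set $S$, nonnegative weights $w_0$ on $S\times S$, a tree $s$ with vertex set $S$, and vertices $x,u\in S$. For a path $\gamma$ with range $S$, let $K(\gamma)$ be the probability that the algorithm holds $s$ after following $\gamma$. This is the same in every weighted digraph whose weights restrict to $w_0$. For $\ell$ with support $S$, put
\[
\Delta(\ell):=\sum_\gamma w_0(\gamma)\bigl(K(\gamma)-\one_{\{F(\gamma)=s\}}\bigr),
\]
summed over the paths from $x$ to $u$ with $\ell(\gamma)=\ell$. In any such digraph, the probabilities of $(s,u,\ell)$ on the two sides of \eqref{eq:same} differ by $\Delta(\ell)w(u)/w^\ell$. So it suffices to show that $\Delta\equiv0$.

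Add a vertex $\partial$ to $S$. Choose $\kappa\in(0,\infty)^S$, and extend $w_0$ by $w(a,\partial):=\kappa(a)$ and $w(\partial,a):=1$ for $a\in S$, with $w(\partial,\partial):=0$. Let $t:=s+u\partial$, and let $\Lambda$ be the set of leaves of $t$ other than $x$ and $\partial$. Note that $u\notin\Lambda$. For $J\subseteq\Lambda$, obtain $w^J$ from $w$ by replacing row $j$ with $\delta_\partial$ for each $j\in J$. Every $w^J$ has strongly connected support. Let $\P^J_x$ refer to its walk, and put
\[
f_y(J):=\P^J_x[T_\tau=t,\,X_\tau=y]-\P^J_x[F_\tau=t,\,X_\tau=y].
\]
The vertex $X_\tau$ differs from $x$ and is a leaf of both trees. Exactness and \eqref{eq:AB} therefore give
\begin{equation}\label{eq:leaves}
f_\partial(J)+\sum_{j\in\Lambda}f_j(J)=0\qquad(J\subseteq\Lambda).
\end{equation}

For $j\in\Lambda$, the number $f_j(J)$ does not depend on whether $j\in J$. Indeed, when $j$ is the last vertex visited, neither the walk nor the algorithm uses row $j$ by time $\tau$. Also, $f_\partial(J)=0$ if $J\neq\varnothing$. Indeed, if $j\in J$ and $\partial$ is the last vertex visited, then $\partial$ is entered right after the first visit to $j$, so it is attached to $j$ and not to $u$. Multiplying \eqref{eq:leaves} by $(-1)^{|J|}$ and summing over $J$ thus yields $f_\partial(\varnothing)=0$. But
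\[
f_\partial(\varnothing)=\kappa(u)\sum_\ell\Delta(\ell)\prod_{a\in S}\xi_a^{\ell(a)},
\qquad \xi_a:=\Bigl(\kappa(a)+\sum_{b\in S}w_0(a,b)\Bigr)^{-1}.
\]
This power series converges absolutely, and $\xi$ ranges over an open set as $\kappa$ varies. Hence all its coefficients vanish.
\end{proof}

\subsection{Exchange Rules on Digraphs}

\begin{proof}[Proof of Theorem \ref{thm:rules}(i)]
Let the rule be exact on all weighted digraphs, and fix $(V,w)$ and $x$. By Theorem \ref{thm:online}, \eqref{eq:same} holds for all $n$.

We first show that the rule only keeps or swaps. Fix $v$ and $n$, and let
\[
B:=\{X_{n+1}=v,\ \ell_n(v)\ge1\}=\{X_{n+1}=v,\ \ell_{n+1}(v)\ge2\}.
\]
Apply \eqref{eq:same} at time $n+1$, and at time $n$ together with the Markov property. Since $F_{n+1}=F_n$ on $B$, we get
\[
\E_x\bigl[\deg_{T_{n+1}}(v)-\deg_{T_n}(v);\,B\bigr]=\E_x\bigl[\deg_{F_{n+1}}(v)-\deg_{F_n}(v);\,B\bigr]=0 .
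\]
On $B$, the degree of $v$ increases by one if the rule deletes an edge not containing $v$, and is unchanged otherwise. Thus at each attainable closing step, the rule a.s.\ deletes $uv$ or $vz$.

Now fix an attainable closing step $(t,u_0,v)$, let $S$ be the vertex set of $t$, and write $D(u):=D(t,u,v)$. We must show that $D(u_0)=0$. The sum in \eqref{eq:step} vanishes for every $\ell$ with support $S$. Multiplying it by $w_x^+(t)$ and using Lemma \ref{lem:main}, we obtain
\begin{equation}\label{eq:null}
\sum_{\gamma}w(\gamma)\,D(\gamma_{\mathrm{end}})=0,
\end{equation}
where the sum is over the paths from $x$ with $F(\gamma)=t$ and $\ell(\gamma)=\ell$.

Let $A$ be the strongly connected component of $v$ for the weights restricted to $S$. By attainability, $u_0\in A$, and every vertex of $S$ leads to $v$ within $S$. Hence no edge of positive weight goes from $A$ to $S\setminus A$. In particular, a path in $S$ of positive weight lies in $A$ from the moment that it has covered $S$.

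Take any positive row vector $\lambda$ on $A$, and put $\theta_b:=\lambda_b/\sum_{a\in A}\lambda_aw(a,b)$ for $b\in A$. Define $M(a,b):=w(a,b)\theta_b$ on $S\times S$, choosing $\theta_b>0$ for $b\in S\setminus A$ so small that the block of $M$ on $S\setminus A$ has spectral radius less than $1$. The block $M_A$ on $A$ is irreducible and $\lambda M_A=\lambda$. By the Perron--Frobenius theorem, $M_A$ has spectral radius $1$, its proper principal submatrices have spectral radius less than $1$, and there is a positive column vector $\rho$ with
\[
(1-r)\sum_{m\ge0}r^mM_A^m\longrightarrow\rho\lambda\qquad(r\uparrow1).
\]
For $y\in A$ and $0<r\le1$, let $\nu_r(y)$ be the sum of $r^{|\gamma|}M(\gamma)$ over the paths from $x$ with $F(\gamma)=t$ that end at their first visit to $y$; here $|\gamma|$ is the number of steps. Since $M$ is block triangular, its restriction to $S\setminus\{y\}$ has spectral radius less than $1$. So $\nu_1$ is finite, and it is nonzero by attainability.

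For paths from $x$, we obtain $r^{|\gamma|}M(\gamma)$ from $w(\gamma)$ by multiplying by a function of $\ell(\gamma)$. Multiply \eqref{eq:null} by this function, sum over $\ell$, and split each path when it first covers $S$. For $r<1$, the sums converge absolutely and give
\[
\nu_r\sum_{m\ge0}r^mM_A^m\,D=0,
\]
where $D$ is viewed as a column vector on $A$. Multiplying by $1-r$ and letting $r\uparrow1$ gives $(\nu_1\rho)(\lambda D)=0$. Thus $\lambda D=0$ for every positive $\lambda$, so $D$ vanishes on $A$.
\end{proof}

\subsection{Local Rules on Networks}

The digraphs $w^J$ above are not networks, so we need a different argument here.

\begin{proof}[Proof of Theorem \ref{thm:rules}(ii)]
Let the rule be local and exact on all networks. Fix an attainable closing step $(t,u,v)$ in some network. Regard $H:=t+uv$, with its weights, as a network in its own right. By locality, the rule treats this step and its partner in $H$ as it does in the original network. From now on, $\pi$ and $\UST$ refer to $H$.

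Run the walk and the rule on $H$ forever, starting from $x$. Then $(T_n,X_n)$ is a finite Markov chain. Its empirical distributions converge a.s., and the expectation $\nu$ of the limit is a stationary distribution carried by spanning trees. We claim that
\begin{equation}\label{eq:product}
\nu(s,a)=\UST(s)\,\pi(a).
\end{equation}

Let $\sigma_k$ be the time of the $k$th visit to $a$. The limiting frequency of visits to $a$ is a.s.\ $\pi(a)$. Hence the Ces\`aro means of $\P_x[T_{\sigma_k}=s]$ converge to $\nu(s,a)/\pi(a)$, and so do the Abel means. Now attach a new vertex $\partial$ to $a$ by an edge of weight $\varepsilon$. Until it hits $\partial$, the walk on the enlarged network is the walk on $H$ run to time $\sigma_N$. Here $N$ is an independent geometric variable with success probability $\varepsilon/(w(a)+\varepsilon)$. With probability tending to $1$ as $\varepsilon\to0$, this walk covers $H$ by time $\sigma_N$, and then the rule outputs $T_{\sigma_N}+a\partial$. By exactness, the output minus the edge $a\partial$ has the law $\UST$. Thus $\P_x[T_{\sigma_N}=s]\to\UST(s)$. These probabilities are the Abel means, which proves \eqref{eq:product}.

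The measure \eqref{eq:product} is also stationary for the rule that always keeps. Among steps into $v$, the two rules can differ only at $(t,u,v)$ and $(t',z,v)$. Under \eqref{eq:product}, these two steps have the same positive probability, proportional to the product of the edge weights of $H$. Let $k(e)$ and $k'(e)$ be the probabilities that our rule deletes the cycle edge $e$ at these steps. Comparing the two stationarity equations at the state $(H-e,v)$ gives
\[
k(e)+k'(e)=\one_{\{e=uv\}}+\one_{\{e=vz\}} .
\]
So only $uv$ and $vz$ can be deleted. Taking $e=vz$ gives $\alpha(t,u,v)+1-\alpha(t',z,v)=1$, which is \eqref{eq:balance}.
\end{proof}

\section{The Uncorrected Last-Exit Tree}

Let $\hat\P_x$ be the law of the reversed chain, whose transition probabilities are $c(b,a)/\pi(a)$. All row and column sums of $c$ are given by $\pi$. By the matrix-tree theorem, $\sum_tc_x^+(t)$ and $\sum_tc_x^-(t)$ are therefore the same principal minor of $\operatorname{diag}(\pi)-c$. Call it $Z$. For a spanning tree $t$ of $G$ and $y\ne x$, define
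\[
R(t,y):=\sum_{\ell\ge1,\ \ell(y)=1}g_{c^{\mathsf T}}(\ell,d_{t,y})\,\frac{\pi(y)}{\prod_a\pi(a)^{\ell(a)}} .
\]
The two identities in the next lemma can also be compared through the bijection of \cite{HLT}.

\begin{lemma}\label{lem:R}
For every spanning tree $t$ of $G$ and every $y\ne x$,
\[
\P_x[L_\tau=t,\,X_\tau=y]=c_y^-(t)\,R(t,y),\qquad
\hat\P_x[F_\tau=t,\,X_\tau=y]=c_x^-(t)\,R(t,y).
\]
Moreover, $\sum_{y\neq x}R(t,y)\le1/Z$. If $c_x^+(t)>0$ and $y\neq x$ is a leaf of $t$, then $R(t,y)>0$.
\end{lemma}

\begin{proof}
The second identity is Lemma \ref{lem:main} with $q=c^{\mathsf T}$, summed over the visit counts that are possible at the cover time. For the first, note that the last-exit tree of a path is the first-entrance tree of its reversal. Apply the lemma with $q=c^{\mathsf T}$ to the reversed paths from $y$ to $x$, and use the symmetry of $d_{t,y}$ in $x$ and $y$.

If $c_x^-(t)>0$, the second identity and \eqref{eq:AB} for the reversed chain give $\sum_yR(t,y)=1/Z$. In general, apply this to the chain with stationary flow $(1-\varepsilon)c+\varepsilon c^{\mathsf T}$, which has the same $\pi$. Then let $\varepsilon\to0$ and use Fatou's lemma.

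For the last claim, let $\gamma$ be a depth-first traversal of $t$ from $x$ that reaches $y$ last and stops there. By Lemma \ref{lem:main}, the polynomial $g_q(\ell(\gamma),d_{t,y})$ contains the monomial $q(\gamma)/q_x^+(t)$. This is a product of entries $q(b,a)$ with $a$ the parent of $b$, so it is positive for $q=c^{\mathsf T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plain}]
If the walk is reversible, then $L_\tau$ has the law $\UST_x^+=\UST_x^-$ by Remark \ref{rem:main}. If $G$ is a cycle, the edges crossed by time $\tau$ form a path, so $L_\tau=F_\tau$. It remains to treat the ``only if'' parts, so assume that the walk is not reversible.

Call an oriented edge $(a,b)$ of $G$ \notion{good} if $c(a,b)\ge c(b,a)$, and \notion{strict} if $c(a,b)>c(b,a)$. A good edge has $c(a,b)>0$. The current $c-c^{\mathsf T}$ is nonzero and has zero divergence. Hence there is a directed cycle $C$ of strict edges, necessarily of length at least $3$. Also, the net current out of any nonempty proper subset of $V$ is zero, so some good edge leaves that subset. Thus the good edges form a strongly connected digraph. In particular, any tree of good edges directed toward a root, or away from a root, extends to a spanning tree of the same kind.

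(i) Fix $x$. Take a shortest path of good edges from $C$ to $x$, starting at $a\in C$. Add all edges of $C$ except the one leaving $a$, and extend the result to a spanning tree $t$ of good edges directed toward $x$. Let $B$ be the set of vertices whose path to $x$ in $t$ has no strict edge; then $B\ne V$. Moving the root from $x$ to $y$ reverses the path between them. So $c_y^-(t)\le c_x^-(t)$ for all $y$, with strict inequality for $y\notin B$.

We claim that $R(t,y)>0$ for some $y\notin B$. By \eqref{eq:AB}, the reversed chain can follow some path from $x$ whose first-entrance tree is $t$. Precede this path by a depth-first tour of the subtree on $B$, starting and ending at $x$; the edges of this subtree can be crossed in both directions. The new path still has first-entrance tree $t$, and the last vertex it discovers is outside $B$. The claim now follows from Lemma \ref{lem:R}, and so
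\[
\P_x[L_\tau=t]=\sum_yc_y^-(t)R(t,y)<c_x^-(t)\sum_yR(t,y)\le\UST_x^-(t).
\]

(ii) Assume also that $G$ is not a cycle. We construct a vertex $x\in C$ and a spanning tree $t$ of good edges directed away from $x$, such that $t$ contains the edge $e$ of $C$ leaving $x$ and some other edge leaving $x$. If $C$ misses a vertex, choose a good edge $(x,b)$ with $x\in C$ and $b\notin C$. Add all edges of $C$ except the one entering $x$, and extend to a spanning tree. If $C$ contains every vertex, it has a chord, which has a good orientation $(x,b)$. Add all edges of $C$ except those entering $x$ and $b$.

To pass from $c_x^+(t)$ to $c_y^-(t)$, one reverses the edges that are off the path from $x$ to $y$. So $c_y^-(t)\le c_x^+(t)$ for all $y$. The inequality is strict for a leaf $y\ne x$ whose path from $x$ avoids $e$. Such a leaf exists, and $R(t,y)>0$ by Lemma \ref{lem:R}. Therefore
\[
\P_x[L_\tau=t]<c_x^+(t)\sum_yR(t,y)\le\UST_x^+(t).\qedhere
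\]
\end{proof}

\section{Concluding Remarks}

\subsection{Crossing Counts and Stopping Times}

For balanced rules, \eqref{eq:same} also holds jointly with the number of crossings of each unoriented edge. To see this, multiply each step from $a$ to $b$ by an indeterminate $s_{ab}=s_{ba}$, and apply Lemma \ref{lem:main} with $q(a,b)=w(a,b)s_{ab}$. Both terms of $D(t,u,v)$ acquire the same factor $\prod_{e\in t+uv}s_e$, so the induction in Corollary \ref{cor:balanced} is unchanged. Consequently $T_\sigma\eqd F_\sigma$ for every finite stopping time $\sigma$ such that $\{\sigma=n\}$ is determined by the crossing counts at time $n$. For the last-exit rule on networks, this was shown in \cite{HLT}.

\subsection{Infinite State Spaces}

The proof of \eqref{eq:same} for balanced rules involves only the vertices visited so far, so it applies to chains on countable sets. Thus $T_n$ converges weakly to the first-entrance tree of the entire trajectory. For a transient chain, $T_n$ also converges a.s., because a balanced rule changes the status of an edge only when the walk steps to one of its endpoints.

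\subsection{An Open Question}

Theorem \ref{thm:online} assumes exactness on all weighted digraphs. When exactness is assumed only on networks, we have classified the local exchange rules, but not the general online algorithms. We do not know whether every online algorithm that is exact on all networks satisfies \eqref{eq:same} on networks.

\end{document}
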